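\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{bm}
\usepackage[margin=1.1in]{geometry}

\newcounter{conj}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[conj]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\Ht}{\widetilde H}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\inv}{\operatorname{inv}}

\begin{document}

\title[Character varieties and a conjecture of Su--Xie--Yu]{$E$-polynomials of character varieties and a conjecture of Su--Xie--Yu}
\author{Claude}
\date{Autonomous unpublished manuscript}

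\begin{abstract}
Su, Xie, and Yu recently conjectured that the BPS invariants of a plane curve singularity are log-concave, and they extended their conjecture to the $E$-polynomials of character varieties. We prove the conjecture for character varieties of surfaces of genus at least two, in every rank and for any number of punctures. The result holds for all generic character varieties of indivisible type, including the wild ones studied by Hausel, Mereb, and Wong. It follows from an explicit estimate which compares each coefficient with the corresponding coefficient of a real-rooted polynomial. The estimate is uniform in all parameters, and no computer search is needed.
\end{abstract}
\maketitle

\section{Introduction and Statement of Results}\label{intro}

The problem of counting representations of surface groups goes back to Frobenius, who expressed the number of homomorphisms to a finite group as a sum over its irreducible characters. Hausel and Rodriguez-Villegas \cite{HRV} applied this formula to $\GL_n(\mathbb F_q)$, and in this way wrote the $E$-polynomials of character varieties in terms of hook lengths of partitions. Their work was extended to punctured surfaces by Hausel, Letellier, and Rodriguez-Villegas \cite{HLRV}.

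To describe the setting, fix a genus $g\ge0$ and semisimple conjugacy classes $C_1,\dots,C_k$ of $\GL_n(\C)$, with $k\geq 1$. The multiplicities of the eigenvalues of $C_i$ form a partition $\mu^i$ of $n$, and we write $\bm\mu:=(\mu^1,\dots,\mu^k)$. The classes are \emph{generic} if the product of all their eigenvalues is $1$, and if no such relation holds when $n'$ eigenvalues are selected from each class, with $0<n'<n$. The corresponding \emph{character variety} is
\[
\M:=\bigg\{A_i,B_i\in\GL_n(\C),\ Y_j\in C_j\ :\ \prod_{i=1}^g[A_i,B_i]\prod_{j=1}^kY_j=1\bigg\}/\!\!/\GL_n(\C).
\]
Its $E$-polynomial $E(\M;q)$ counts the points of $\M$ over suitable finite fields $\mathbb F_q$.

Hausel, Mereb, and Wong \cite{HMW} carried out the same count for a family of the wild character varieties of Boalch \cite{Boa}. Here some of the punctures are untwisted irregular poles with regular leading term. Each such pole contributes the partition $(1^n)$ to $\bm\mu$, and we let $r$ be the sum of the Poincar\'e ranks of these poles. In both settings we speak of a \emph{generic character variety of type} $(g,\bm\mu,r)$, so that the varieties above are those with $r=0$. The dimension is
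\begin{equation}\label{dim}
d=(2g-2+k)n^2-\sum_{i,j}\left(\mu^i_j\right)^2+rn(n-1)+2.
\end{equation}

The polynomial $E(\M;q)$ is palindromic, and so there is an expansion
\begin{equation}\label{ci}
q^{-\frac d2}E(\M;q)=\sum_{i\ge0}c_ix^i,\qquad x:=q+q^{-1}-2.
\end{equation}
Suppose that $r=0$ and that one of the classes is regular, i.e., that some $\mu^i$ equals $(1^n)$. Such an $\M$ is called \emph{very generic}. In this case the $c_i$ have a geometric meaning. Mellit \cite{Mel} decomposed a vector bundle over $\M$ into products of tori and affine spaces, and Su \cite{Su} gave a related decomposition of $\M$ itself. The number $c_i$ counts the pieces whose torus has dimension $2i$. In particular, it is non-negative.

Expansions of the same shape define the BPS invariants of a plane curve singularity and the ruling polynomial of a Legendrian link. Su, Xie, and Yu \cite{SXY} conjectured log-concavity in all three situations, and proved it for torus knots and for ADE singularities. For character varieties, we consider their conjecture in the following form.

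\begin{conjecture}[Su, Xie, and Yu, Section 3 of \cite{SXY}]\label{SXY}
If $\M$ is very generic, then the sequence $(c_i)$ has no internal zeros, and for all $i\geq1$ we have
\[
c_i^2\ge c_{i-1}c_{i+1}.
\]
\end{conjecture}

\begin{remark*}
The polynomial \eqref{ci} need not be real-rooted. For $g=n=2$ and a single regular puncture it equals $x^3(x^3+9x^2+24x+15)$, which has two non-real zeros.
\end{remark*}

We show that for $g\ge2$ it is nevertheless close to a real-rooted polynomial. A regular puncture is not needed for this. It suffices that $\bm\mu$ is \emph{indivisible}, meaning that the parts of $\mu^1,\dots,\mu^k$ have no common divisor larger than $1$. With $[n]_q!:=\prod_{i=1}^n(1+q+\dots+q^{i-1})$, set
\begin{equation}\label{Pdef}
P(q):=q^{r\binom n2}\left([n]_q!\right)^{2g-2}\prod_{i=1}^k\frac{[n]_q!}{\prod_j[\mu^i_j]_q!},\qquad
B(x)=\sum_{j=0}^Db_jx^j:=P(q)+P\left(q^{-1}\right).
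\end{equation}
By \eqref{dim}, we have $D=\deg P=\frac d2-n(g-1)-1$. Our first result compares \eqref{ci} with $B(x)$.

\begin{theorem}\label{approx}
Let $\M$ be a generic character variety of type $(g,\bm\mu,r)$, where $g\ge2$, $n\ge2$, and $\bm\mu$ is indivisible. Then
\begin{equation}\label{ajdef}
q^{-\frac d2}E(\M;q)=x^{n(g-1)+1}\sum_{j=0}^Da_jx^j,
\end{equation}
where for $0\le j\le D$ we have $b_j>0$ and
\[
\left|\frac{a_j}{b_j}-1\right|\le\frac{2^{3-2g}}{j+1}.
\]
\end{theorem}

The error bound does not depend on the rank or on the punctures. It also decays in $j$ at the same rate as the margin in Newton's inequalities for the $b_j$. Keeping track of the signs of the error terms, we obtain the following.

\begin{theorem}\label{main}
Under the assumptions of Theorem \ref{approx}, we have for $1\le j\le D-1$
\[
a_j^2>\left(1+\frac1{D-j}\right)a_{j-1}a_{j+1}.
\]
\end{theorem}

This settles the conjecture in every genus larger than one.

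\begin{corollary}\label{conjtrue}
Conjecture \ref{SXY} is true for $g\ge2$. More generally, let $\M$ be any generic character variety, tame or wild, with $g\geq 2$ and $\bm\mu$ indivisible. Then $c_i$ is positive for $n(g-1)+1\le i\le\frac d2$ and is zero otherwise, and the positive terms form a strictly log-concave sequence.
\end{corollary}

Theorem \ref{approx} also determines the limiting shape of the sequence.

\begin{corollary}\label{normal}
Consider any sequence of character varieties as in Theorem \ref{approx} with $d\to\infty$. After suitable centering and scaling, the probability distributions proportional to $(c_i)$ converge to the standard normal distribution.
\end{corollary}

\begin{remarks*}
(1) Positivity can fail if $\bm\mu$ is divisible. For $g=n=2$, $k=1$, $r=0$, and $\mu^1=(2)$, the polynomial \eqref{ci} is $x^2(x^3+6x^2+7x-2)$.

(2) Our argument needs $g\geq2$, and we make no claim about Conjecture \ref{SXY} for $g\in\{0,1\}$.
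\end{remarks*}

It is well known that for $g\geq2$ the sum in Frobenius' formula is dominated by the characters of smallest degree; see for instance Liebeck and Shalev \cite{LS1,LS2}. We need a version of this principle which holds for each coefficient in $x$ and which does not deteriorate as punctures are added. We obtain it by using the positivity of Macdonald polynomials to bound every error term by an inversion statistic on random words.

In Section \ref{prelim}, we recall the formula for $E(\M;q)$ and prove the estimates on words and on character degrees that we need. Theorems \ref{approx} and \ref{main} are proved in Section \ref{proofs}, and the corollaries in Section \ref{corollaries}. Section \ref{conclusion} lists some remaining questions.

\section{Preliminaries}\label{prelim}

For a cell of a partition, we denote its arm, leg, and hook lengths by $a$, $\ell$, and $h=a+\ell+1$. The conjugate of $\lambda$ is $\lambda'$, and $f_\lambda:=|\lambda|!/\prod h$ is the degree of the corresponding character of the symmetric group.

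\subsection{Exact formulas for $E$-polynomials}

Let $\Ht_\lambda(X;q,t)$ be the modified Macdonald polynomial in the variables $X=(X_1,X_2,\dots)$. For a word $\bm w=w_1\cdots w_m$ in the positive integers, set $X_{\bm w}:=X_{w_1}\cdots X_{w_m}$, and let $\inv(\bm w)$ be the number of pairs $i<j$ with $w_i>w_j$. We use the following known facts.

\begin{lemma}\label{Mac}
Let $\lambda$ be a partition of $m$.
\begin{enumerate}
\item[\rm(1)] The coefficient of each monomial in $\Ht_\lambda(X;q,t)$ is a polynomial in $q$ and $t$ with non-negative coefficients.
\item[\rm(2)] We have $\Ht_{\lambda'}(X;q,t)=\Ht_\lambda(X;t,q)$.
\item[\rm(3)] We have $\Ht_\lambda(X;q,1)=\prod_i\sum_{\bm w}q^{\inv(\bm w)}X_{\bm w}$, where the $i$-th sum runs over all words of length $\lambda_i$.
\item[\rm(4)] The coefficient of $X_1\cdots X_m$ in $\Ht_\lambda(X;q,q^{-1})$ is $f_\lambda\prod(q^{-\ell}+\dots+q^{a})$, where the product runs over the cells of $\lambda$.
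\end{enumerate}
\end{lemma}

Part (1) follows from the formula of Haglund, Haiman, and Loehr \cite{HHL}. For the other parts see \cite[Section 3.5]{Hai} and \cite[Chapter VI]{Mac}. Part (4) is obtained by combining the hook formula with the specialization $\Ht_\lambda(X;q,q^{-1})=s_\lambda[\frac X{1-q}]/s_\lambda[\frac1{1-q}]$.

Take $k$ sets of variables $X^{(1)},\dots,X^{(k)}$, and define
\[
\Omega(z,w):=\sum_\lambda\ \prod_{\text{cells of }\lambda}\frac{\left(-z^{2a}w^{2\ell}\right)^r\left(z^{2a+1}-w^{2\ell+1}\right)^{2g}}{\left(z^{2a+2}-w^{2\ell}\right)\left(z^{2a}-w^{2\ell+2}\right)}\ \prod_{i=1}^k\Ht_\lambda\left(X^{(i)};z^2,w^2\right).
\]
Its plethystic logarithm is $\operatorname{Log}\Omega:=\sum_{m\ge1}\frac{\operatorname{Mob}(m)}m\psi_m(\log\Omega)$, where $\operatorname{Mob}$ is the M\"obius function and $\psi_m$ raises every variable to the $m$-th power. We write $[X^{\bm\mu}]$ for the coefficient of the monomial whose exponents in $X^{(i)}$ are given by $\mu^i$. The next formula was proved in \cite{HLRV} for $r=0$ and in \cite{HMW} for $r>0$.

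\begin{theorem}\label{formula}
For a generic character variety of type $(g,\bm\mu,r)$, we have
\[
q^{-\frac d2}E(\M;q)=(-1)^{rn}\,x\,[X^{\bm\mu}]\operatorname{Log}\Omega\left(q^{\frac12},q^{-\frac12}\right).
\]
\end{theorem}

The order of the two arguments is immaterial, since $\Omega(z,w)=\Omega(w,z)$ by Lemma \ref{Mac} (2).

\subsection{Explicit bounds for inversions}\label{words}

For real $y\ge0$ and integers $j\ge0$, set
\[
\tau_j(y):=\frac1{(2j)!}\prod_{i=0}^{j-1}\max\left\{y^2-i^2,0\right\}.
\]
If $y$ is an integer, then the classical expansion of the Chebyshev polynomials reads
\begin{equation}\label{Cheb}
\frac{q^y+q^{-y}}2=\sum_{j\ge0}\tau_j(y)x^j.
\end{equation}
Each factor of $\tau_j$ is non-negative, non-decreasing, and convex, so the same is true of $\tau_j$. Comparing factors also gives
\begin{equation}\label{scaling}
\tau_j(\theta y)\le\theta^{2j}\tau_j(y)\qquad(0\le\theta\le1).
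\end{equation}

Let $\alpha=(\alpha_1,\dots,\alpha_p)$ be a composition of $n$. We cut a word $\bm w$ of length $n$ into consecutive blocks of lengths $\alpha_1,\dots,\alpha_p$, and we let $\inv_\alpha(\bm w)$ be the number of inversions whose two positions lie in the same block. Now fix $r\geq 0$ and partitions $\nu^1,\dots,\nu^K$ of $n$. Let $\bm w^1,\dots,\bm w^K$ be independent random words, where $\bm w^i$ is uniform among the words in which each letter $c$ occurs $\nu^i_c$ times. Define
\begin{equation}\label{Idef}
I_\alpha:=r\sum_{b=1}^p\binom{\alpha_b}2+\sum_{i=1}^K\inv_\alpha\left(\bm w^i\right),\qquad I:=I_{(n)}.
\end{equation}
The constant in the following estimate depends neither on $K$ nor on the $\nu^i$.

\begin{lemma}\label{key}
If $m$ is the largest part of $\alpha$, then for all $j\ge0$ we have
\[
\E\,\tau_j(I_\alpha)\le\left(\frac{2m}{n+m}\right)^{2j}\E\,\tau_j(I).
\]
\end{lemma}

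\begin{proof}
Set $\theta:=\frac{2m}{n+m}$, and first consider a single word $\bm w$ of length $n$. Suppose that the letter $c$ occurs $\nu_c$ times in $\bm w$ and $\nu_{bc}$ times in the $b$-th block. Let $N$ be the number of unordered pairs of positions which carry different letters, and let $N_\alpha$ be the number of those pairs which lie within one block. The Cauchy--Schwarz inequality gives $\sum_b\nu_{bc}^2/\alpha_b\ge\nu_c^2/n$. Since each expression in parentheses below is non-negative, we obtain
\[
2N_\alpha=\sum_b\alpha_b\left(\alpha_b-\sum_c\frac{\nu_{bc}^2}{\alpha_b}\right)\le m\left(n-\sum_c\frac{\nu_c^2}n\right)=\frac{2m}nN.
\]
Hence $N-N_\alpha\ge\frac{n-m}mN_\alpha\ge\frac{n-m}m\inv_\alpha(\bm w)$.

Let $\bm w^*$ be the word obtained by writing the blocks of $\bm w$ in the opposite order, leaving each block unchanged. A pair of different letters in different blocks is an inversion in exactly one of $\bm w$ and $\bm w^*$. Therefore
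\[
\frac{\inv(\bm w)+\inv(\bm w^*)}2=\inv_\alpha(\bm w)+\frac{N-N_\alpha}2\ge\frac{\inv_\alpha(\bm w)}\theta.
\]
We also have $\sum_b\binom{\alpha_b}2\le\frac{n(m-1)}2\le\frac mn\binom n2\le\theta\binom n2$.

Now let $I^*$ be defined as $I$, but with each $\bm w^i$ replaced by $(\bm w^i)^*$. Adding the above inequalities yields $I_\alpha\le\frac\theta2(I+I^*)$. By monotonicity, \eqref{scaling}, and convexity,
\[
\tau_j(I_\alpha)\le\theta^{2j}\,\frac{\tau_j(I)+\tau_j(I^*)}2.
\]
The map $\bm w\mapsto\bm w^*$ is a fixed permutation of the positions, so $I^*$ has the same distribution as $I$. Taking expectations proves the lemma.
\end{proof}

\subsection{Explicit bounds for character degrees}\label{degrees}

Let $\W_n$ be the set of ordered tuples $\omega=(\lambda^1,\dots,\lambda^s)$ of non-empty partitions of total size $n$, with arbitrary length $s=s(\omega)\geq1$. The cells, rows, and hooks of $\omega$ are those of its components, and $\omega'$ is obtained by conjugating each component. Set
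\[
f_\omega:=\frac{n!}{\prod h}=\binom n{|\lambda^1|,\dots,|\lambda^s|}\prod_{i=1}^sf_{\lambda^i},\qquad u_\omega:=\frac1{s(\omega)f_\omega^2},
\]
as well as
\[
\zeta_n:=\sum_{|\lambda|=n}\frac1{f_\lambda^2},\qquad L_n:=\sum_{\omega\in\W_n}u_\omega.
\]
It is known that $\zeta_n=2+O(n^{-2})$ \cite{LS1}. We need bounds of this kind with explicit constants.

\begin{lemma}\label{zeta}
The following hold.
\begin{enumerate}
\item[\rm(1)] We have $\zeta_n\le\frac52$ for all $n$, and $\zeta_n\le2+\frac1n$ for $n\ge7$.
\item[\rm(2)] We have $L_5\le2.388$, and $L_n\le2+\frac{1.83}n$ for $n\ge6$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\zeta_1=1$. For $n\ge2$, put $Z_n:=\zeta_n-2$, which is the sum over $\lambda\ne(n),(1^n)$. The hook formula gives $Z_2=0$, $Z_3=\frac14$, $Z_4=\frac29+\frac14$, and
\begin{gather*}
Z_5=\frac2{4^2}+\frac2{5^2}+\frac1{6^2},\qquad Z_6=\frac4{5^2}+\frac2{9^2}+\frac2{10^2}+\frac1{16^2},\\
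Z_7=\frac2{6^2}+\frac4{14^2}+\frac2{15^2}+\frac1{20^2}+\frac2{21^2}+\frac2{35^2}<0.094.
\end{gather*}
All of these are smaller than $\frac12$, and $Z_7<\frac17$. It remains to show that $Z_n\le\frac1n$ for $n\ge8$.

Suppose that $\lambda$ has $c$ removable corners. By the branching rule, $f_\lambda=\sum_\nu f_\nu$, where $\nu$ runs over the $c$ partitions obtained by removing a corner. Convexity gives $f_\lambda^{-2}\le c^{-3}\sum_\nu f_\nu^{-2}$. We sum this over all non-rectangular $\lambda$ other than $(n-1,1)$ and its conjugate. The partitions $\nu=(n-1)$ and $\nu=(1^{n-1})$ then do not occur. A partition $\nu$ with $c'$ corners arises from at most $c'+1$ such $\lambda$, and each of them has at least $\max\{2,c'-1\}$ corners. Since $(c'+1)/\max\{2,c'-1\}^3\le\frac12$, we obtain
\begin{equation}\label{Zrec}
Z_n\le\frac{Z_{n-1}}2+\frac2{(n-1)^2}+R_n,
\end{equation}
where $R_n$ is the contribution of the rectangles whose sides are both at least $2$.

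From $R_8=\frac2{14^2}$ and $R_9=\frac1{42^2}$, we get $Z_8<0.1<\frac18$ and $Z_9<0.09<\frac19$. In general there are at most $\frac n2-1$ such rectangles, and each has at most $\frac n2+1$ antidiagonals. Filling the antidiagonals one after another, each in an arbitrary order, produces at least $2^{\frac n2-1}$ standard tableaux. Hence $R_n\le(n-2)2^{1-n}$. For $n\ge10$, induction and \eqref{Zrec} now give
\[
nZ_n\le\frac n{2(n-1)}+\frac{2n}{(n-1)^2}+\frac{n(n-2)}{2^{n-1}}\le\frac59+\frac{20}{81}+\frac5{32}<1.
\]

(2) By definition, we have the identity of formal power series
\[
\sum_{n\ge1}n!^2L_nT^n=-\log\bigg(1-\sum_{n\ge1}n!^2\zeta_nT^n\bigg).
\]
Differentiating it yields
\begin{equation}\label{Lrec}
L_n=\zeta_n+\sum_{i=1}^{n-1}\frac in\binom ni^{-2}L_i\,\zeta_{n-i}.
\end{equation}
With the values from (1), this gives
\[
L_1=1,\quad L_2=2.125,\quad L_3<2.482,\quad L_4<2.683,\quad L_5<2.388,\quad L_6<2.305=2+\frac{1.83}6.
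\]
Let $n\ge7$, and assume inductively that $L_i\le3$ for $i<n$. Since $L_1=\zeta_1=1$, the terms $i=1$ and $i=n-1$ in \eqref{Lrec} together contribute at most $\frac3{n^2}$. The remaining terms contribute at most
\[
3\cdot\frac52\cdot\frac{n-3}2\binom n2^{-2}=\frac{15(n-3)}{n^2(n-1)^2}\le\frac{15}{8n^2}.
\]
Thus $L_n\le2+\frac1n+\frac5{n^2}\le2+\frac{1.83}n$, which also completes the induction.
\end{proof}

\section{Proofs of the theorems}\label{proofs}

Throughout this section, the assumptions of Theorem \ref{approx} are in force. We begin with the main term.

\begin{lemma}\label{real}
All zeros of $B(x)$ lie in $[-4,0)$. Consequently $b_j>0$ for $0\le j\le D$, and for $1\le j\le D-1$ we have
\begin{equation}\label{Newton}
b_j^2\ge\left(1+\frac1j\right)\left(1+\frac1{D-j}\right)b_{j-1}b_{j+1}.
\end{equation}
\end{lemma}

\begin{proof}
The $q$-factorials are palindromic, so $P(q^{-1})=q^{-M}P(q)$ with $M:=D+r\binom n2$. Hence
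\begin{equation}\label{factor}
B(x)=P(q)\left(1+q^{-M}\right).
\end{equation}
Every complex $x$ can be written as $q+q^{-1}-2$ with $q\ne0$, and \eqref{factor} can only vanish if $q$ is a root of unity different from $1$. This proves the first claim. Since $B$ is monic, its coefficients are positive, and \eqref{Newton} is Newton's inequality \cite[Theorem 51]{HLP}.
\end{proof}

We next bound the other terms. Remove the two elements $((n))$ and $((1^n))$ from $\W_n$. Let $\W^+$ consist of the remaining $\omega$ with $s(\omega)$ odd, and $\W^-$ of those with $s(\omega)$ even. Let $m(\omega)$ be the length of the longest row of $\omega$, and set
\[
\rho_1:=0,\qquad\rho_m:=\left(\frac{2m}{n+m}\right)^2\quad(2\le m\le n-1).
\]
We define
\begin{equation}\label{delta}
\delta_0^\pm:=\frac12\sum_{\omega\in\W^\pm}u_\omega,\qquad\delta_j^\pm:=\sum_{\omega\in\W^\pm}u_\omega\,\rho_{m(\omega)}^{\,j}\quad(j\ge1).
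\end{equation}
These numbers depend only on $n$ and $j$.

\begin{proposition}\label{sandwich}
There is an expansion of the form \eqref{ajdef}, and for $0\le j\le D$ we have
\[
\left(1-4^{2-g}\delta_j^-\right)b_j\le a_j\le\left(1+4^{2-g}\delta_j^+\right)b_j.
\]
\end{proposition}

\begin{proof}
We start from Theorem \ref{formula}. Since $\bm\mu$ is indivisible, the terms $\psi_m(\log\Omega)$ with $m\ge2$ do not contribute to $[X^{\bm\mu}]$, and so we may replace $\operatorname{Log}$ by $\log$. At $(z,w)=(q^{\frac12},q^{-\frac12})$, we have
\[
\left(z^{2a+1}-w^{2\ell+1}\right)^2=\left(z^{2a+2}-w^{2\ell}\right)\left(z^{2a}-w^{2\ell+2}\right)=x\left(q^{-\ell}+\dots+q^a\right)^2.
\]
The factor attached to a cell in $\Omega$ is therefore
\begin{equation}\label{cell}
(-1)^rq^{r(a-\ell)}x^{g-1}\left(q^{-\ell}+\dots+q^a\right)^{2g-2}.
\end{equation}

For $\omega=(\lambda^1,\dots,\lambda^s)\in\W_n$ and a partition $\nu$ of $n$, let
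\[
F_{\omega,\nu}(q,t):=\frac{\prod_c\nu_c!}{n!}\,[X^\nu]\prod_{i=1}^s\Ht_{\lambda^i}(X;q,t).
\]
By Lemma \ref{Mac} (4),
\[
\prod_{\text{cells of }\omega}\left(q^{-\ell}+\dots+q^a\right)=\frac{n!}{f_\omega}F_{\omega,(1^n)}\left(q,q^{-1}\right).
\]
The last factor in \eqref{cell} thus behaves like $2g-2$ additional regular punctures. Accordingly, let $\nu^1,\dots,\nu^K$ be the list $\mu^1,\dots,\mu^k$ followed by $2g-2$ copies of $(1^n)$. Expanding the logarithm, we obtain
\begin{equation}\label{expand}
q^{-\frac d2}E(\M;q)=x^{n(g-1)+1}P(1)\sum_{\omega\in\W_n}\frac{(-1)^{s(\omega)-1}}{s(\omega)f_\omega^{2g-2}}\,G_\omega\left(q,q^{-1}\right),
\end{equation}
where
\[
G_\omega(q,t):=\prod_{\text{cells of }\omega}q^{ra}t^{r\ell}\ \prod_{i=1}^KF_{\omega,\nu^i}(q,t).
\]

By Lemma \ref{Mac} (1) and (3), the polynomial $G_\omega$ has non-negative coefficients and $G_\omega(1,1)=1$. We may therefore write $G_\omega(q,t)=\E\,q^{U_\omega}t^{V_\omega}$ for a pair of non-negative integer-valued random variables $(U_\omega,V_\omega)$. We only need their marginal distributions. Let $\alpha$ be the list of the row lengths of $\omega$. The sum of all arm lengths of $\omega$ is $\sum_b\binom{\alpha_b}2$, so Lemma \ref{Mac} (3) shows that $U_\omega$ is distributed as the variable $I_\alpha$ of \eqref{Idef}. By Lemma \ref{Mac} (2), we have $G_{\omega'}(q,t)=G_\omega(t,q)$, and so $V_\omega$ is distributed as $U_{\omega'}$.

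Conjugation preserves $s(\omega)$ and $f_\omega$. In \eqref{expand}, we may hence replace $G_\omega(q,q^{-1})$ by its average with $G_\omega(q^{-1},q)$. By \eqref{Cheb}, the right-hand side of \eqref{expand} then becomes $x^{n(g-1)+1}\sum_{j\ge0}a_jx^j$, with
\begin{equation}\label{aj}
a_j=P(1)\sum_{\omega\in\W_n}\frac{(-1)^{s(\omega)-1}}{s(\omega)f_\omega^{2g-2}}\,\E\,\tau_j(|U_\omega-V_\omega|).
\end{equation}
For $\omega=((n))$, we have $V_\omega=0$, and $U_\omega$ is distributed as $I$. The inversion generating function of the words with given content is the $q$-multinomial coefficient, so $\E\,q^I=P(q)/P(1)$. Thus $((n))$ and $((1^n))$ together contribute
\[
2P(1)\,\E\,\tau_j(I)=b_j
\]
to \eqref{aj}, where we set $b_j:=0$ for $j>D$.

Every other $\omega$ has $f_\omega\ge2$, so its coefficient in \eqref{aj} is at most $4^{2-g}u_\omega$ in absolute value. This coefficient is positive on $\W^+$ and negative on $\W^-$. Hence it suffices to show that, for all $j\geq0$,
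\begin{equation}\label{goal}
\sum_{\omega\in\W^\pm}u_\omega\,\E\,\tau_j(|U_\omega-V_\omega|)\le2\delta_j^\pm\,\E\,\tau_j(I).
\end{equation}
Note that \eqref{goal} also gives $a_j=0$ for $j>D$.

For $j=0$, both sides of \eqref{goal} agree. Let $j\ge1$. Since $|U_\omega-V_\omega|\le\max\{U_\omega,V_\omega\}$, we have
\[
\tau_j(|U_\omega-V_\omega|)\le\tau_j(U_\omega)+\tau_j(V_\omega).
\]
The sets $\W^\pm$ are closed under conjugation, so the left-hand side of \eqref{goal} is at most $2\sum_{\omega\in\W^\pm}u_\omega\E\,\tau_j(U_\omega)$. If $m(\omega)=1$, then $U_\omega=0$ and $\tau_j(U_\omega)=0$. Otherwise Lemma \ref{key} gives $\E\,\tau_j(U_\omega)\le\rho_{m(\omega)}^{\,j}\E\,\tau_j(I)$. This proves \eqref{goal}.
\end{proof}

It remains to estimate the numbers \eqref{delta}. The rank $n=4$ requires slightly more care than the others.

\begin{lemma}\label{numerics}
For each $n\ge2$, there are $A^+,A^-\ge0$ with $A^++A^-\le\frac12$ such that
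\begin{equation}\label{decay}
\delta_j^\pm\le\frac{A^\pm}{j+1}
\end{equation}
for all $j\ge0$ if $n\ne4$, and for all $j\ge3$ if $n=4$. For $n=4$, we moreover have the following upper bounds.
\[
\begin{array}{c|ccccc}
j&0&1&2&3&4\\ \hline
\delta_j^+&0.244&0.246&0.133&0.077&0.047\\
\delta_j^-&0.099&0.072&0.046&0.030&0.021
\end{array}
\]
\end{lemma}

\begin{proof}
For $n=2$, the only non-zero value is $\delta_0^-=\frac1{16}$.

For $n=3$, we have $\delta_0^+=\frac7{54}$ and $\delta_0^-=\frac19$, while $\delta_j^+=\frac14(\frac{16}{25})^j$ and $\delta_j^-=\frac19(\frac{16}{25})^j$ for $j\ge1$. Since $(j+1)(\frac{16}{25})^j\le\frac{32}{25}$, we can take $A^+=0.32$ and $A^-=0.15$.

For $n=4$, the table below lists all $\omega\in\W^\pm$ up to reordering, each with the sum of $u_\omega$ over its distinct orderings. Components are separated by bars.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|l|l}
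m(\omega)&\W^+&\W^-\\ \hline
3&31:\frac19&3|1:\frac1{16}\\
2&22:\frac14,\ \ 211:\frac19,\ \ 2|1|1:\frac1{144}&21|1:\frac1{64},\ \ 2|2:\frac1{72},\ \ 2|11:\frac1{36}\\
1&11|1|1:\frac1{144}&111|1:\frac1{16},\ \ 11|11:\frac1{72},\ \ 1|1|1|1:\frac1{2304}
\end{array}
\]
Thus $\delta_0^+=\frac{35}{144}$ and $\delta_0^-=\frac{151}{1536}$, and for $j\ge1$
\[
\delta_j^+=\frac19\left(\frac{36}{49}\right)^j+\frac{53}{144}\left(\frac49\right)^j,\qquad
\delta_j^-=\frac1{16}\left(\frac{36}{49}\right)^j+\frac{11}{192}\left(\frac49\right)^j.
\]
This gives the stated bounds. The sequences $(j+1)\delta_j^\pm$ decrease for $j\ge3$, so we can take $A^+=0.308$ and $A^-=0.12$.

Now let $n\ge5$, and put
\[
\kappa_m:=\max\Big\{\tfrac12,\ \sup_{j\ge1}\,(j+1)\rho_m^{\,j}\Big\},\qquad A^\pm:=\sum_{\omega\in\W^\pm}u_\omega\kappa_{m(\omega)}.
\]
Then \eqref{decay} holds for all $j\ge0$, and $\kappa_m$ is non-decreasing in $m$. For $m\geq2$, write $\rho_m=(1+\eta)^{-2}$ with $\eta=\frac{n-m}{2m}$. Maximizing over real $j$ and using $\log(1+\eta)\ge\frac{2\eta}{2+\eta}$, we find
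\[
(j+1)\rho_m^{\,j}\le\frac{(1+\eta)^2}{2e\log(1+\eta)}\le\frac1{4e}\left(\frac2\eta+5+4\eta+\eta^2\right).
\]
We have $\eta=\frac1{2n-2}\le\frac18$ for $m=n-1$, and $\eta=\frac1{n-2}\le\frac13$ for $m=n-2$. Therefore
\[
\kappa_{n-1}\le\frac{4n+1.52}{4e}\le0.4n,\qquad\kappa_m\le\frac{2n+2.45}{4e}\le0.23n\quad(m\le n-2).
\]
The only $\omega$ with $m(\omega)=n-1$ are $((n-1,1))$ and the two orderings of $((n-1),(1))$, whose total weight is $\frac1{(n-1)^2}+\frac1{n^2}$. The total weight of $\W^+\cup\W^-$ is $L_n-2$. For $n\ge6$, Lemma \ref{zeta} (2) thus gives
\[
A^++A^-\le0.17n\left(\frac1{(n-1)^2}+\frac1{n^2}\right)+0.23n(L_n-2)\le0.07+0.23\cdot1.83<\frac12.
\]
For $n=5$, the $\omega$ with $m(\omega)=4$ have total weight $\frac1{16}+\frac1{25}=0.1025$. The partitions $(2,1,1,1)$ and $(2,2,1)$ have the same total weight, and for these we use $\kappa_2=\frac{32}{49}<0.66$. We obtain
\[
A^++A^-\le(2+0.66)\cdot0.1025+1.15\,(0.388-0.205)<\frac12.\qedhere
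\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
Lemma \ref{numerics} shows that $\delta_j^\pm\le\frac1{2(j+1)}$ for all $n\ge2$ and $j\ge0$; for $n=4$ and $j\le2$ this is read off from the table. The theorem now follows from Lemma \ref{real} and Proposition \ref{sandwich}.
\end{proof}

To prove Theorem \ref{main}, we compare a lower bound for $a_j$ with upper bounds for its two neighbors. This device is familiar from partition inequalities; see for example \cite[Lemma 4.2]{BKRT}.

\begin{proof}[Proof of Theorem \ref{main}]
We claim that for all $j\ge1$
\begin{equation}\label{crit}
\left(1+\frac1j\right)\left(1-\delta_j^-\right)^2>\left(1+\delta_{j-1}^+\right)\left(1+\delta_{j+1}^+\right).
\end{equation}
Suppose first that $n\ne4$ or $j\ge4$, so that \eqref{decay} applies to all three terms. Increasing $A^+$ if necessary, we may assume that $A^+=\frac12-A^-$. With $y:=j+1$, the difference of the two sides of \eqref{crit} is at least
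\[
\frac{(y-A^-)^2}{y(y-1)}-\frac{(y+A^+)^2-1}{y^2-1}=\frac{\frac34y-A^-(y-A^-)}{y(y^2-1)}.
\]
This is positive because $0\le A^-\le\frac12$. If $n=4$ and $j=1,2,3$, then by the table in Lemma \ref{numerics} the left-hand side of \eqref{crit} is at least $1.72$, $1.36$, $1.25$, respectively, while the right-hand side is at most $1.41$, $1.35$, $1.19$. This proves the claim.

Since $4^{2-g}\le1$, Proposition \ref{sandwich} gives $0<(1-\delta_j^-)b_j\le a_j\le(1+\delta_j^+)b_j$ for $0\le j\le D$. Combining this with \eqref{Newton} and \eqref{crit}, we conclude that for $1\le j\le D-1$
\[
\frac{a_j^2}{a_{j-1}a_{j+1}}\ge\frac{\left(1-\delta_j^-\right)^2}{\left(1+\delta_{j-1}^+\right)\left(1+\delta_{j+1}^+\right)}\cdot\frac{b_j^2}{b_{j-1}b_{j+1}}>1+\frac1{D-j}.\qedhere
\]
\end{proof}

\section{Proofs of the corollaries}\label{corollaries}

\begin{proof}[Proof of Corollary \ref{conjtrue}]
If $n=1$, then \eqref{ci} equals $x^g$ and there is nothing to prove. For $n\ge2$, we have $c_{j+n(g-1)+1}=a_j$ for $0\le j\le D$, and all other $c_i$ vanish. The $a_j$ are positive by Theorem \ref{approx} and strictly log-concave by Theorem \ref{main}. Finally, $\bm\mu$ is indivisible as soon as it contains the partition $(1^n)$. This is the case for very generic character varieties, and also whenever $r>0$.
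\end{proof}

For the second corollary, we apply the method of Harper \cite{Har} to the main term.

\begin{proof}[Proof of Corollary \ref{normal}]
By \eqref{Pdef}, we have $D\ge n(g-1)$. Hence $\frac d2\le2D+1$, and so $D\to\infty$. Let $S$ be a random variable which equals $j$ with probability $b_j/B(1)$. By Lemma \ref{real}, we can write $B(x)=\prod_{i=1}^D(x+\xi_i)$ with $0<\xi_i\le4$. Thus $S$ is a sum of $D$ independent Bernoulli variables with parameters $\frac1{1+\xi_i}\ge\frac15$.

By \eqref{factor}, the $\xi_i$ include the numbers $2-2\cos\varphi$, where $\varphi\in[\frac\pi3,\pi)$ is an odd multiple of $\frac\pi M$. There are at least $\frac M3-1\geq\frac D3-1$ of these. They lie in $[1,4)$, so each contributes at least $\frac4{25}$ to the variance of $S$. The variance therefore tends to infinity, and $S$ is asymptotically normal by the central limit theorem. Theorem \ref{approx} gives
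\[
\frac1{B(1)}\sum_{j=0}^D|a_j-b_j|\le\E\,\frac1{2(S+1)}.
\]
The right-hand side tends to $0$, because $S$ stochastically dominates a binomial variable with parameters $D$ and $\frac15$. So the total variation distance between the distribution of $S$ and the one proportional to $(a_j)$ tends to $0$, which proves the corollary.
\end{proof}

\section{Concluding remarks}\label{conclusion}

We close with several questions which our argument does not answer.

\begin{enumerate}
\item[\rm(1)] Determine the signs of the $c_i$ when $\bm\mu$ is divisible. This includes the twisted character varieties of closed surfaces from \cite{HRV}. The terms $\psi_m(\log\Omega)$ with $m\geq2$ then contribute, and they vanish to lower order at $x=0$ than the main term.
\item[\rm(2)] Prove Corollary \ref{conjtrue} by an injection on pairs of cells in the decompositions of \cite{Mel,Su}. When $\bm\mu$ is indivisible but has no regular class, it would be of interest to have a geometric explanation of the positivity of the $c_i$.
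\item[\rm(3)] Treat other reductive groups. The two terms of $B(x)$ correspond to the trivial and Steinberg characters, which have analogues in every type, but a replacement for Lemma \ref{Mac} is needed.
\item[\rm(4)] Decide which higher order Tur\'an inequalities hold for the $a_j$. All of them hold for the $b_j$ by Lemma \ref{real}, but the example after Conjecture \ref{SXY} shows that they do not always survive the error terms.
\end{enumerate}

\end{document}
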